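\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\title[The large friction limit of the Euler--Korteweg system]{From capillary fluids with large friction to diffusion theories: convergence in one space dimension and its failure in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
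\newcommand{\del}{\partial}
\newcommand{\trho}{\tilde\rho}
\newcommand{\tJ}{\tilde J}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
Weak solutions of the Euler--Korteweg system with large friction are known to converge to the degenerate Cahn--Hilliard equation if the data are well prepared and the limit is smooth and positive. We determine what happens without these assumptions. In one space dimension they can all be removed: every limit of dissipative solutions with bounded mass and energy is a weak solution of the Cahn--Hilliard equation. In two and three dimensions the energy bounds impose no evolution law on the limit: every smooth positive density of constant mass is the large friction limit of weak solutions with bounded energy which satisfy the energy balance exactly. Both results allow nonmonotone pressures and include quantum hydrodynamics. For constant capillarity we show that in dimension two or more the Cahn--Hilliard limit fails even for well-prepared data.
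\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since \cite{JKO98,Ott01}, diffusion equations of the form
\begin{equation}\label{eq:gf}
\del_t\rho=\dv\Big(\rho\nabla\frac{\delta\cE}{\delta\rho}\Big)
\end{equation}
are commonly viewed as gradient flows in the Wasserstein distance. Lattanzio and Tzavaras \cite{LT17} proposed a mechanical origin for them: \eqref{eq:gf} should emerge, as $\e\to0$, from the damped Euler flow
\begin{equation}\label{eq:euler}
\begin{cases}
\del_t\rho+\dv J=0,\\[3pt]
\displaystyle \e^2\Big(\del_tJ+\dv\frac{J\otimes J}{\rho}\Big)+J=-\rho\nabla\frac{\delta\cE}{\delta\rho}.
\end{cases}
\end{equation}
Here time is in the diffusive scale, $1/\e$ is the friction coefficient, and $\e J$ is the momentum.

The aim of this work is to decide whether this limit holds for weak solutions of finite energy when nothing is assumed about the limiting density. We consider on the torus $\T^d=\R^d/\Z^d$ the Korteweg energies
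\begin{equation}\label{eq:energy}
\cE(\rho)=\int\Big(h(\rho)+\tfrac12\rho^{2\beta-2}|\nabla\rho|^2\Big)dx,\qquad \beta\ge\tfrac12 .
\end{equation}
For $\beta=1$, \eqref{eq:euler} is the Euler--Korteweg system with constant capillarity and \eqref{eq:gf} is the Cahn--Hilliard equation
\begin{equation}\label{eq:CH}
\del_t\rho=\dv\big(\rho\nabla(h'(\rho)-\Delta\rho)\big).
\end{equation}
For $\beta=\frac12$ they are quantum hydrodynamics and the quantum drift-diffusion equation.

The limit toward \eqref{eq:CH} was proved in \cite{LT17} with the relative energy of \cite{GLT17}. The result has been extended to nonmonotone pressures \cite{GT17,CG25}, to other capillarities \cite{CL20} and to measure-valued solutions \cite{GGSW}. These works require well-prepared data and a smooth solution of \eqref{eq:gf} that stays away from vacuum. No global theory provides such a solution for general data; see \cite{EGSS}, where the difficulty is circumvented through a nonlocal capillarity. The assumptions on the limit have been removed in the presence of viscosity \cite{ACLS21}. For quantum hydrodynamics they have been removed for solutions with a uniform positive lower bound on the density and a bound on a higher order energy, in one \cite{AMZ25} and two \cite{Zhe26} dimensions. As explained in \cite{Zhe26}, the obstacle in the energy class is the weak limit of the quadratic capillary stress.

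The answer depends on the dimension. For $d=1$ we prove convergence, along subsequences, to a weak solution of \eqref{eq:gf}. Vacuum, nonmonotone pressures and ill-prepared data are allowed, and only the energy inequality is used (Theorem \ref{th:1d}). The same conclusion holds in any dimension if the densities are uniformly H\"older continuous.

For $d=2,3$ the conclusion is false. We show that \emph{every} smooth positive function $\rho(t,x)$ of constant mass is the limit of weak solutions of \eqref{eq:euler} with uniformly bounded energy (Theorem \ref{th:flex} and Corollary \ref{cor:any}). These solutions have smooth, positive and uniformly bounded densities, their kinetic energy is $O(\e^2)$, and they satisfy the energy balance with equality at all times. Preparing the data does not restore the limit. For $\beta=1$ and $d\ge2$ we construct solutions whose initial densities converge strongly in $H^1$ and whose initial kinetic energies vanish, but whose limit, although positive for $t>0$, does not solve \eqref{eq:CH} in the sense of distributions (Theorem \ref{th:wp}). Thus for $d\ge2$ neither the preparation of the data nor the hypotheses on the limit can be dropped from \cite[Theorem 4.3]{LT17}.

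The mechanism is a lattice of exponentially small holes in the density, or of thin tubes if $d=3$. As in the homogenization theorem of Cioranescu and Murat \cite{CM97}, they carry a finite energy through their capacity. Friction damps turbulent kinetic energy on the time scale $\e^2$, but it does not damp this capillary energy. The holes act on the fluid as an additional pressure, while the turbulent stress needed to keep them open is arbitrarily small. That stress is realized by the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DLS10}, which was applied to the Euler--Korteweg system with smooth densities in \cite{DFM15}. Since there is no free pressure in \eqref{eq:euler}, the stress has to be positive definite. We obtain it from the duality between positive stresses and monotone maps, used in gas dynamics by Cavalletti and Westdickenberg \cite{CW15}.

The paper is organized as follows. Section \ref{sec:theory} introduces the solutions and a relaxed limit system containing an energy defect. Section \ref{sec:1d} treats the one-dimensional limit. In Section \ref{sec:flex} we show that the smooth solutions of the relaxed system are large friction limits, and in Section \ref{sec:wp} we construct a defect that grows out of well-prepared data.

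\section{A large friction theory with an energy defect}\label{sec:theory}

\subsection{The energy equation}
We assume throughout that
\begin{equation}\label{H}\tag{H}
\begin{gathered}
h\in C([0,\infty))\cap C^\infty((0,\infty))\ \text{ is bounded below},\quad h(0)=0,\\
p(\rho):=\rho h'(\rho)-h(\rho)\ \text{ extends continuously to }\rho=0 .
\end{gathered}
\end{equation}
The pressure $p$ need not be monotone. Put $\phi=\rho^\beta/\beta$, so that $\cE(\rho)=\int h(\rho)+\frac12|\nabla\phi|^2$. The force in \eqref{eq:euler} is the divergence of the stress
\begin{equation}\label{eq:stress}
S(\rho)=\beta\dv(\phi\nabla\phi)\,\I-S_1(\rho),\qquad
S_1(\rho)=\big(p(\rho)+(\beta-\tfrac12)|\nabla\phi|^2\big)\I+\nabla\phi\otimes\nabla\phi .
\end{equation}
Indeed, for smooth positive densities,
\begin{equation}\label{eq:force}
-\rho\nabla\frac{\delta\cE}{\delta\rho}=\dv S(\rho)=-\nabla p(\rho)+\beta\nabla(\phi\Delta\phi)-\Delta\phi\,\nabla\phi .
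\end{equation}
The system under study is therefore
\begin{equation}\label{EK}
\del_t\rho+\dv J=0,\qquad \e^2\Big(\del_tJ+\dv\frac{J\otimes J}{\rho}\Big)+J=\dv S(\rho),
\end{equation}
and its total energy is
\[
\cH_\e(t)=\cE(\rho(t))+\frac{\e^2}2\int\frac{|J(t)|^2}{\rho(t)}\,dx .
\]

\begin{definition}\label{def:weak}
A pair $(\rho,J)$ is a \emph{weak solution} on $[0,T]$ if $0\le\rho\in C([0,T];L^1)$, $J$ is weakly continuous with values in $L^1$, $\phi\in L^\infty(0,T;H^1)$, the functions $h(\rho)$, $p(\rho)$, $|J|^2/\rho$ belong to $L^\infty(0,T;L^1)$, and \eqref{EK} holds in the sense of distributions. It is \emph{dissipative} if
\begin{equation}\label{eq:enin}
\cH_\e(t)+\int_0^t\!\!\int\frac{|J|^2}{\rho}\,dx\,d\tau\le\cH_\e(0)<\infty
\end{equation}
for a.e.\ $t$, and \emph{conservative} if \eqref{eq:enin} is an equality for every $t$.
\end{definition}

The conservative solutions constructed below have $\rho$ smooth and positive and $J\in C([0,T];L^2)$. On $[0,T]$ they therefore meet all the requirements of \cite[Definition 4.1]{LT17}.

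\subsection{The relaxed limit system}
Suppose, as a motivation, that $\rho_\e\to\rho$ and that $\nabla\phi_\e\otimes\nabla\phi_\e$ converges weakly to $\nabla\phi\otimes\nabla\phi+\frac2dD\,\I$, with $D\ge0$. In the limit the energy density then gains the term $D$, and $S_1$ gains the term $\Gamma D\,\I$, where
\[
\Gamma=2\beta-1+\frac2d>0 .
\]
This suggests the following notion.

\begin{definition}\label{def:sub}
A \emph{subsolution} on a compact time interval is a pair $(\rho,D)$ of smooth positive functions such that, with the flux
\begin{equation}\label{eq:subflux}
J=\dv S(\rho)-\Gamma\nabla D,
\end{equation}
one has $\del_t\rho+\dv J=0$ and, at every time,
\begin{equation}\label{eq:subenergy}
\frac d{dt}\Big(\cE(\rho)+\int D\,dx\Big)+\int\frac{|J|^2}{\rho}\,dx<0 .
\end{equation}
\end{definition}

\begin{remark}\label{rem:gronwall}
By \eqref{eq:force} and \eqref{eq:subflux}, inequality \eqref{eq:subenergy} is equivalent to
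\[
\frac d{dt}\int D\,dx<-\Gamma\int D\,\dv\frac J\rho\,dx .
\]
A defect cannot grow from zero while $\dv(J/\rho)$ is bounded, in agreement with the relative energy estimate of \cite{LT17}. In Section \ref{sec:wp} the rate of compression will not be integrable at $t=0$.
\end{remark}

We denote by $\Delta^{-1}g$ the zero mean solution of $\Delta v=g-\int g$. For a vector field $F$ of zero mean we set $v=\Delta^{-1}F$ and
\[
\cR F=\nabla v+\nabla v^{T}-(\dv v)\I .
\]
Then $\cR F$ is symmetric, it has zero mean, and $\dv\cR F=F$. The operator $\cR$ is a convolution with an integrable kernel.

\section{From the Euler--Korteweg system with friction to the Cahn--Hilliard equation}\label{sec:1d}

In one dimension the energy bound implies uniform convergence of the densities, and this suffices to exclude a defect outside the vacuum. We test the momentum equation with an inverse divergence of the density, as is done for viscous fluids in \cite{Lio98}.

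\begin{theorem}\label{th:1d}
Let $(\rho_\e,J_\e)$ be dissipative weak solutions on $[0,T]$ whose masses and initial energies $\cH_\e(0)$ are bounded uniformly in $\e$. Assume that $d=1$, or that $d\ge2$ and $\rho_\e$ is bounded in $L^\infty(0,T;C^\alpha(\T^d))$ for some $\alpha\in(0,1)$. Then, along a subsequence $\e\to0$, $\rho_\e\to\rho$ uniformly on $[0,T]\times\T^d$ and $J_\e\rightharpoonup J$ in $L^2$. With $\cP=\{(t,x):0<t<T,\ \rho(t,x)>0\}$, the following hold.
\begin{itemize}
\item[(i)] $\nabla\rho_\e\to\nabla\rho$ strongly in $L^2_{loc}(\cP)$.
\item[(ii)] $\del_t\rho+\dv J=0$ in $(0,T)\times\T^d$, $J=\dv S(\rho)$ in $\cP$, and $J=0$ a.e.\ outside $\cP$.
\item[(iii)] $\cE(\rho(t))+\int_0^t\!\int|J|^2/\rho\le\liminf\cH_\e(0)$ for a.e.\ $t$.
\item[(iv)] If $d=1$, then for a.e.\ $t$ we have $\rho(t)\in H^3_{loc}(\{\rho(t)>0\})$ and $J=-\rho\,\del_x\frac{\delta\cE}{\delta\rho}$ a.e.\ on $\{\rho(t)>0\}$.
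\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq:enin} and \eqref{H}, $\nabla\phi_\e$ is bounded in $L^\infty(0,T;L^2)$ and $\iint|J_\e|^2/\rho_\e\le C$. If $d=1$, the mass bound then shows that $\phi_\e$ is bounded in $L^\infty(0,T;C^{1/2})$. So in all cases $\rho_\e$ is bounded in $L^\infty(0,T;C^\alpha)$ for some $\alpha\in(0,1)$. It follows that $J_\e$ is bounded in $L^2$ and $\del_t\rho_\e$ in $L^2(0,T;H^{-1})$. By the Arzel\`a--Ascoli theorem and interpolation, a subsequence satisfies $\rho_\e\to\rho$ in $C([0,T];C^{\alpha/2})$ and $J_\e\rightharpoonup J$ in $L^2$. The continuity equation passes to the limit. Lower semicontinuity gives (iii), and with it $J=0$ a.e.\ where $\rho=0$.

Fix $0\le\chi\in C_c^\infty(\cP)$ and put
\[
\xi_\e=\chi\,\nabla\Delta^{-1}(\rho_\e-\rho).
\]
By the Schauder estimates, $\nabla\Delta^{-1}(\rho_\e-\rho)\to0$ in $C([0,T];C^1)$, and so does $\xi_\e$. Since $\del_t(\rho_\e-\rho)=-\dv(J_\e-J)$, the derivative $\del_t\xi_\e$ is bounded in $L^2$. Near the support of $\chi$ the densities are bounded below for small $\e$, so $\nabla\rho_\e$ is bounded there in $L^2$. Moreover
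\[
\nabla\dv\xi_\e-\chi\nabla(\rho_\e-\rho)\to0\quad\text{uniformly}.
\]
By mollification, $\xi_\e$ is an admissible test function in the momentum equation. Using \eqref{eq:stress} and $\beta\phi\nabla\phi=\rho^{2\beta-1}\nabla\rho$, we obtain
\[
\iint\rho_\e^{2\beta-1}\nabla\rho_\e\cdot\nabla\dv\xi_\e
=\iint J_\e\cdot(\xi_\e-\e^2\del_t\xi_\e)-\iint\Big(\e^2\frac{J_\e\otimes J_\e}{\rho_\e}+S_1(\rho_\e)\Big):\nabla\xi_\e .
\]
The last tensor is bounded in $L^1$, so the right hand side tends to zero. Hence
\[
\iint\chi\,\rho_\e^{2\beta-1}\nabla\rho_\e\cdot\nabla(\rho_\e-\rho)\to0 .
\]
The same integral with $\nabla\rho$ in place of the first gradient tends to zero by weak convergence. Subtracting gives (i). The inertial terms tend to zero as distributions, and by (i) $S(\rho_\e)\to S(\rho)$ as distributions in $\cP$. This completes (ii).

Let $d=1$. For a.e.\ $t$ we have $\del_xS(\rho)=J\in L^2$ on $\{\rho(t)>0\}$, so that
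\[
\beta(\phi\phi_x)_x=S(\rho)+p(\rho)+(\beta+\tfrac12)\phi_x^2,\qquad S(\rho)\in H^1_{loc}.
\]
The right hand side is locally integrable, hence $\phi\in C^1$ on this set. It is then continuous, hence $\phi\in C^2$. Finally it belongs to $H^1_{loc}$, hence $\phi\in H^3_{loc}$. Now \eqref{eq:force} applies and gives (iv).
\end{proof}

\begin{remark}
For $d=1$, (ii)--(iv) say that $\rho$ solves \eqref{eq:gf} in the weak sense introduced by Bernis and Friedman \cite{BF90}. Like \cite[Theorem 4.3]{LT17}, the theorem concerns any given family of weak solutions and does not assert their existence.
\end{remark}

\section{From the Euler--Korteweg system with friction to arbitrary evolutions}\label{sec:flex}

In this section $d=2$ or $3$. We show that every subsolution is a large friction limit. For the analogous realization of measure-valued solutions of the incompressible Euler equations by weak solutions, see \cite{SW12}.

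\subsection{Preliminaries}
We first identify the forces that can be balanced by a small positive stress. Let $\Xi$ be the set of smooth vector fields $\xi$ on $\T^d$ with zero mean and $\frac12(\nabla\xi+\nabla\xi^T)\le\I$. For $F\in L^1(\T^d;\R^d)$ define
\[
[F]=\sup_{\xi\in\Xi}\Big(-\int F\cdot\xi\,dx\Big)\ge0 .
\]
This functional is subadditive and positively homogeneous, but not even. The next lemma rests on classical properties of monotone maps \cite{AA99}, of which we include a proof.

\begin{lemma}\label{lem:bracket}
There is $C=C(d)$ with the following properties.
\begin{itemize}
\item[(a)] $[F]\le C\|F\|_{L^1}$.
\item[(b)] $[\dv K]\le\int\tr K$ for every smooth symmetric $K\ge0$.
\item[(c)] For every grid of cubes $Q$ of side $1/n$ partitioning $\T^d$,
\[
[F]\le Cn^{d-1}\max_Q\|F\|_{L^1(Q)}+C\sum_Q\Big|\int_QF\,dx\Big| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (b) follows by integration by parts. Let $\xi\in\Xi$. Then $b(x)=x-\xi(x)$ is a monotone map of $\R^d$. Split $\nabla b=A+\Omega$ into its symmetric and skew parts. We have $A\ge0$ and $\int_{\T^d}\tr A=d$. For $i\ne j$ the minor
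\[
\del_ib_i\,\del_jb_j-\del_ib_j\,\del_jb_i=A_{ii}A_{jj}-A_{ij}^2+\Omega_{ij}^2\ge\Omega_{ij}^2
\]
has integral $1$ over $\T^d$. Therefore $\|\nabla b\|_{L^1(\T^d)}\le C$.

Let $Q$ have side $s=1/n$, let $Q^*$ be the concentric cube of side $4s$, and let $c$ be the mean of $b$ over $Q^*$. Given $x\in Q$, write $b(x)-c=|b(x)-c|e$ with $|e|=1$. Average the inequality
\[
(b(x)-c)\cdot(z-x)\le(b(z)-c)\cdot(z-x)
\]
over $z$ in the ball with center $x+se$ and radius $s/2$, which lies in $Q^*$. With Poincar\'e's inequality we get
\[
|b(x)-c|\le Cs^{-d}\int_{Q^*}|b-c|\le Cs^{1-d}\int_{Q^*}|\nabla b| .
\]
Summation gives $\sum_Q\osc_Q\xi\le Cn^{d-1}$. The case $n=1$ gives $\|\xi\|_{L^\infty}\le C$, which is (a). Part (c) follows from
\[
\Big|\int_QF\cdot\xi\Big|\le\|F\|_{L^1(Q)}\osc_Q\xi+\|\xi\|_{L^\infty}\Big|\int_QF\Big| .\qedhere
\]
\end{proof}

The converse of (b) is a variant of the representation theorem of \cite{CW15}.

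\begin{lemma}\label{lem:positive}
Let $F$ be continuous on $[0,T]\times\T^d$, with $\int F(t)\,dx=0$ and $[F(t)]<\eta$ for all $t$. There is a continuous, symmetric, positive definite field $K$ with $\dv K=F$ and $\int\tr K(t)\,dx\le2\eta$ for all $t$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the convex set of smooth symmetric fields $K\ge0$ on $\T^d$ with $\int\tr K\le\eta$. We claim that each $F(t)$ lies in the uniform closure of $\{\dv K:K\in\mathcal K\}$. Otherwise the Hahn--Banach theorem gives a vector measure $\xi$ such that
\[
-\langle\xi,\dv K\rangle\le\eta<-\langle\xi,F(t)\rangle\qquad\text{for all }K\in\mathcal K.
\]
Here we have used $0\in\mathcal K$ to normalize the separating constant. Since $\mathcal K$ is translation invariant, the mollifications of $\xi$ also satisfy the first inequality. This means that, up to additive constants, they belong to $\Xi$. Passing to the limit, we find $-\langle\xi,F(t)\rangle\le[F(t)]<\eta$, a contradiction.

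Given $\sigma>0$, uniform continuity and a partition of unity in time now yield a smooth $K'$ with $K'(t)\in\mathcal K$ and $|F-\dv K'|\le\sigma$. Take $K=K'+\cR(F-\dv K')+C\sigma\I$, with $C$ larger than the norm of $\cR$ on $C(\T^d)$ and $\sigma$ small.
\end{proof}

\subsection{Perforated densities}
The main step is to realize a prescribed defect $D$ by a smooth density, up to a force that is small for $[\,\cdot\,]$.

\begin{proposition}\label{prop:holes}
Let $\rho,D$ be smooth positive functions on $[0,T]\times\T^d$, with $\int\rho\,dx$ constant. For every $\eta>0$ there is a smooth $\trho$ of the same mass, with $0<\trho\le\max\rho+1$, such that at every time
\begin{align}
\sum_{i=0}^2\|\del_t^i(\trho-\rho)\|_{L^4}+\Big\|\frac1\trho-\frac1\rho\Big\|_{W^{1,1}}&\le\eta,\label{eq:h1}\\
\Big|\cE(\trho)-\cE(\rho)-\int D\,dx\Big|&\le\eta,\label{eq:h2}\\
\big[\dv S(\trho)-\dv S(\rho)+\Gamma\nabla D\big]&\le\eta.\label{eq:h3}
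\end{align}
\end{proposition}

\begin{proof}
We use a parameter $0<\delta\le\frac14\min\phi$ and an integer $n$, large in terms of $\delta$. Constants $c,C>0$ do not depend on $\delta,n,t$. Limits and the symbol $o(1)$ refer to $n\to\infty$ with $\delta$ fixed, and are uniform in $t$. Let $f$ be a smooth convex function with $f(s)=\delta$ for $s\le0$ and $f(s)=s$ for $s\ge2\delta$. Put $\psi=f'f''$, so that $\psi\ge0$ and $\int_\R\psi=\frac12$. In Steps 1--3 we take $d=2$.

\smallskip
\emph{Step 1: the construction.}
Put $q=2D/\phi$. Divide $\T^2$ into squares $Q_k$ of side $1/n$ and center $x_k$, and let $a_k(t)=\int_{Q_k}q\,dx$, so that $cn^{-2}\le a_k\le Cn^{-2}$. Let $G$ be the periodic Green function, $\Delta G=\delta_0-1$, and set
\[
v(x)=\sum_l\int_{Q_l}\big(G(x-x_l)-G(x-y)\big)q(y)\,dy,\qquad\text{so that}\quad \Delta v=\sum_la_l\delta_{x_l}-q .
\]
On $Q_k$, with $r=|x-x_k|$, we have
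\begin{equation}\label{eq:pot}
v=\frac{a_k}{2\pi}\log(nr)+v_k,\qquad|v_k|\le\frac Cn,\qquad|\nabla v_k|\le C\,\frac{\log n}n ,
\end{equation}
with $v_k$ smooth. To see this, recall that $G-\frac1{2\pi}\log|x|$ is smooth near $0$. Once the logarithm in \eqref{eq:pot} is removed, $Q_k$ and its eight neighbors contribute $O(n^{-2})$ to $v_k$ and $O(n^{-1})$ to $\nabla v_k$. For $2\le j\le n$ there are $O(j)$ squares at distance comparable to $j/n$. Each contributes $O(n^{-3}(j/n)^{-1})$ to $v_k$ and $O(n^{-3}(j/n)^{-2})$ to $\nabla v_k$. Summing over $j$ gives \eqref{eq:pot}.

The function $v$ depends linearly on $q$, and the same estimates hold for $\del_t^iv$, with $\del_t^ia_k=O(n^{-2})$. Consequently $v\le C/n$, $\nabla v\to0$ in $L^1$, and $\del_t^iv\to0$ in $L^s$ for all $s<\infty$. Define
\[
u=\phi+v,\qquad\phi_n=f(u),\qquad\rho_n=(\beta\phi_n)^{1/\beta}.
\]
Since $u\to-\infty$ at the points $x_k$, the density $\rho_n$ is smooth and positive. More generally, if $g\in C^\infty(\R)$ is constant on $(-\infty,0]$, then $g(u)$ is smooth, and by the chain rule
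\begin{equation}\label{eq:gconv}
g(u)\to g(\phi)\ \text{ in }W^{1,1},\qquad\del_t^ig(u)\to\del_t^ig(\phi)\ \text{ in }L^4,\quad i\le2 .
\end{equation}

\smallskip
\emph{Step 2: the energy and the regular part of the force.}
Away from the points $x_k$ we have $\Delta u=\Lambda:=\Delta\phi-q$. Hence $\Delta\phi_n=f'\Lambda+f''|\nabla u|^2$, where $f$ and its derivatives are evaluated at $u$. As $\int\Delta\phi_n=0$ and $f\le2\delta$ on the support of $f''$,
\begin{equation}\label{eq:edge}
0\le\int ff''|\nabla u|^2\le-2\delta\int f'\Lambda\le C\delta .
\end{equation}
Therefore
\[
\int|\nabla\phi_n|^2=-\int\phi_n\Delta\phi_n=-\int\phi\Lambda+O(\delta)+o(1)=\int|\nabla\phi|^2+2\int D+O(\delta)+o(1),
\]
which gives
\begin{equation}\label{eq:en}
\Big|\cE(\rho_n)-\cE(\rho)-\int D\Big|\le C\delta+o(1).
\end{equation}
By \eqref{eq:force},
\begin{equation}\label{eq:split}
\dv S(\rho_n)=B+\beta\nabla\big(ff''|\nabla u|^2\big)+W,\qquad W=-\psi(u)|\nabla u|^2\nabla u,
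\end{equation}
where $B=-\nabla p(\rho_n)+\beta\nabla(ff'\Lambda)-(f')^2\Lambda\nabla u$. From Step 1,
\begin{equation}\label{eq:B}
B\to-\nabla p(\rho)+\beta\nabla(\phi\Lambda)-\Lambda\nabla\phi=\dv S(\rho)-\beta\nabla(q\phi)+q\nabla\phi\quad\text{in }L^1 .
\end{equation}
The second term of \eqref{eq:split} is the gradient of a nonnegative function. By \eqref{eq:edge} and Lemma \ref{lem:bracket}(b), its bracket is at most $C\delta$.

\smallskip
\emph{Step 3: the force on the holes.}
On $Q_k$ put $e=(x-x_k)/r$ and
\[
u_k=\frac{a_k}{2\pi}\log(nr)+(\phi+v_k)(x_k),\qquad X=\nabla u_k=\frac{a_k}{2\pi r}\,e,\qquad W_k=-\psi(u_k)|X|^2X .
\]
By \eqref{eq:pot}, both $W|_{Q_k}$ and $W_k$ are supported in an annulus $A_k=\{e^{-Cn^2}\le nr\le e^{-cn^2}\}$. The substitution $r\mapsto u_k$ gives
\begin{equation}\label{eq:ann}
\int_{A_k}|X|^2dx\le Cn^{-2},\qquad\int\psi(u_k)|X|^2dx=\frac{a_k}2 .
\end{equation}
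The radial force $W_k$ is balanced by a small positive pressure inside the hole. Indeed $W_k=\nabla P_k$, where
\[
P_k(r)=\int_r^\infty\psi(u_k)|X|^3\,dr'\ge0,\qquad\int P_k\,dx=\frac{a_k^2}{8\pi}.
\]
Each $P_k$ is smooth and compactly supported in $Q_k$. Lemma \ref{lem:bracket}(b) gives $[\sum_kW_k]\le Cn^{-2}$.

On $A_k$ we have $|u-u_k|\le Cr$ and $\nabla u=X+g+o(1)$, with $g=\nabla\phi(x_k)$. Also $r|X|=o(1)$ and $1/|X|=o(1)$ there. Expanding,
\begin{equation}\label{eq:expand}
W-W_k=-\psi(u_k)|X|^2\big(g+2(g\cdot e)e\big)+o(1)|X|^2\quad\text{on }A_k .
\end{equation}
The angular mean of $g+2(g\cdot e)e$ is $2g$. By \eqref{eq:ann},
\[
\|W-W_k\|_{L^1(Q_k)}\le Cn^{-2},\qquad\int_{Q_k}(W-W_k)=-a_kg+o(n^{-2})=-\int_{Q_k}q\nabla\phi+o(n^{-2}).
\]
Lemma \ref{lem:bracket}(c) yields $[W-\sum_kW_k+q\nabla\phi]\to0$. Since $\beta q\phi=\Gamma D$, we conclude from \eqref{eq:split} and \eqref{eq:B} that
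\begin{equation}\label{eq:fn}
\big[\dv S(\rho_n)-\dv S(\rho)+\Gamma\nabla D\big]\le C\delta+o(1).
\end{equation}

\smallskip
\emph{Step 4: the case $d=3$.}
Now put $q=2D/(3\phi)$. For $j=1,2,3$, let $v^j$ be the planar potential of Step 1, built from $q$ in the two variables other than $x_j$, with $x_j$ as a parameter. We place the grid so that $v^j$ is singular on the axes
\[
\{nx_{j+1}\in\Z,\ nx_{j+2}\in\Z+\tfrac12\},
\]
with indices modulo $3$. Axes of different families are at distance at least $1/(2n)$. Set $u=\phi+v^1+v^2+v^3$ and define $\phi_n,\rho_n$ as before.

The estimates \eqref{eq:pot} apply also to the derivatives of $v^j$ in $x_j$ and $t$, so \eqref{eq:gconv} remains true. Away from the axes,
\[
\Delta u=\Lambda_n:=\Delta\phi-3q+\sum_j\del_j^2v^j,\qquad\text{and}\quad\Lambda_n\to\Delta\phi-3q\ \text{ in }W^{1,1}.
\]
On $\{u>0\}$ each $v^j$ is bounded below, so the logarithms in \eqref{eq:pot} are $O(n^2)$ and $|\Lambda_n|\le C$. Thus Step 2 applies with $\Lambda_n$ in place of $\Lambda$. It gives \eqref{eq:en} and \eqref{eq:split}, with $3q$ in place of $q$ in \eqref{eq:B}.

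We have $W=W^1+W^2+W^3$, where $W^j$ is supported in exponentially thin tubes around the axes of the $j$th family. Consider one of these axes, with weight $a_k(x_j)$. Let $r$ be the distance to it and $e=\nabla r$. On $\{r\le1/(4n)\}$,
\[
u=\frac{a_k}{2\pi}\log(nr)+V,\qquad\|V-\phi\|_{C^1}=o(1).
\]
In each cross section define $u_k=\frac{a_k}{2\pi}\log(nr)+V|_{r=0}$ and $X=\frac{a_k}{2\pi r}e$, and then $W_k,P_k,A_k$ as in Step 3. Now $W_k=\dv\big(P_k(\I-e_j\otimes e_j)\big)$, where $e_j$ is the $j$th coordinate vector. This stress is nonnegative, so again $[\sum_kW_k]\le Cn^{-2}$.

Formula \eqref{eq:expand} holds with
\[
g=\nabla\phi+\frac{\del_ja_k}{2\pi}\log(nr)\,e_j,
\]
which is bounded on $A_k$; smooth functions are evaluated on the axis. Where $\psi(u_k)\neq0$ we have $\frac{a_k}{2\pi}\log(nr)=-\phi+O(\delta)+o(1)$, so that
\[
g=\nabla\phi-\frac{\phi\,\del_jq}{q}\,e_j+O(\delta)+o(1).
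\]
The angular mean of $g+2(g\cdot e)e$ is now $2g-(g\cdot e_j)e_j$. By \eqref{eq:ann}, $W^j-W_k$ has $L^1$ norm $O(n^{-2})$ on each cross section, and its integral there is
\[
-n^{-2}\Big(q\nabla\phi-\tfrac12\del_j(q\phi)\,e_j+O(\delta)+o(1)\Big).
\]
Apply Lemma \ref{lem:bracket}(c) to each family, with cubes centered on its axes, and sum over $j$. We get
\[
\big[W+3q\nabla\phi-\tfrac12\nabla(q\phi)\big]\le C\delta+o(1).
\]
Since $(3\beta-\frac12)q\phi=\Gamma D$, this proves \eqref{eq:fn} for $d=3$.

\smallskip
\emph{Step 5: the mass.}
Put $\trho=\lambda_n\rho_n$, with $\lambda_n(t)=\int\rho\big/\!\int\rho_n$. By \eqref{eq:gconv}, $\lambda_n\to1$ in $C^2([0,T])$, the left hand side of \eqref{eq:h1} tends to zero, and $\nabla p(\trho)$, $\nabla p(\rho_n)$ tend to $\nabla p(\rho)$ in $L^1$. The upper bound on $\trho$ follows from $u\le\phi+C/n$. The capillary parts of $\cE$ and $S$ are homogeneous of degree $2\beta$ in the density. Hence \eqref{eq:en} and \eqref{eq:fn} hold also for $\trho$. It remains to choose $\delta$ small and then $n$ large.
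\end{proof}

\subsection{From positive stresses to weak solutions}
Next we convert a positive stress into oscillations of the flux, keeping the density fixed. The argument adapts \cite{DLS10}, including the staggered grid used there to control every time. We give the details because we need an exact energy balance in the presence of friction.

\begin{lemma}\label{lem:ci}
Fix $\e>0$. Let $\rho>0$ and $J$ be smooth on $[0,T]\times\T^d$, and let $K$ be continuous, symmetric and positive definite. Suppose that
\begin{equation}\label{eq:relaxed}
\del_t\rho+\dv J=0,\qquad\e^2\del_tJ+J+\dv\Big(\e^2\frac{J\otimes J}\rho+K\Big)=\dv S(\rho).
\end{equation}
Then there is $J_*\in C([0,T];L^2)$ such that $(\rho,J_*)$ solves \eqref{EK} and, for every $t$,
\begin{equation}\label{eq:kin}
\e^2\int\frac{|J_*|^2}\rho\,dx=\int\Big(\e^2\frac{|J|^2}\rho+\tr K\Big)dx .
\end{equation}
\end{lemma}

\begin{proof}
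It suffices to construct a pair $(J',K')$ that satisfies the same hypotheses, gives the same right hand side in \eqref{eq:kin}, and obeys at every time
\begin{equation}\label{eq:step}
\int\tr K'\le\frac{29}{30}\int\tr K,\qquad\e^2\int\frac{|J'-J|^2}\rho\le2\int\tr K .
\end{equation}
Under iteration the fluxes then converge in $C([0,T];L^2)$ and the stresses tend to zero in $C([0,T];L^1)$.

Divide $\T^d$ into cubes of side $\sigma$, with $1/\sigma$ even, and color them like a chessboard. Cut the time axis at $\sigma\Z$ over the white cubes and at $\sigma(\Z+\frac12)$ over the black ones. In each of the resulting space-time boxes choose a cutoff $0\le\chi_\alpha\le1$, compactly supported in the box and equal to $1$ on the concentric box of side $3\sigma/4$. At a fixed point of the box lying in $[0,T]\times\T^d$, let $\rho_\alpha$ and $v_\alpha$ be the values of $\rho$ and $J/\rho$, and let $\lambda_\alpha$ be the largest eigenvalue of $K$, with unit eigenvector $e_\alpha$. Define
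\[
M=\tfrac12\sum_\alpha\lambda_\alpha\chi_\alpha^2\,e_\alpha\otimes e_\alpha .
\]
At each time, all the cubes of at least one color have $\chi_\alpha=1$ on a fraction $(3/4)^d$ of their volume. Hence, uniformly as $\sigma\to0$,
\begin{equation}\label{eq:M}
K-M\ge\tfrac12K-o(1)\I,\qquad\int\tr M\ge\frac{(3/4)^d}{4d}\int\tr K-o(1).
\end{equation}
The last constant exceeds $1/30$ for $d=2,3$.

Choose unit vectors $\nu_\alpha\perp e_\alpha$. In local coordinates put $\theta_\alpha=\nu_\alpha\cdot(x-tv_\alpha)$, and set
\[
w=\sum_\alpha\frac{\sqrt{\rho_\alpha\lambda_\alpha}}{\e N}\big(e_\alpha\del_{\nu_\alpha}-\nu_\alpha\del_{e_\alpha}\big)(\chi_\alpha\sin N\theta_\alpha)
=\sum_\alpha\frac{\sqrt{\rho_\alpha\lambda_\alpha}}{\e}\chi_\alpha\cos(N\theta_\alpha)\,e_\alpha+O_\sigma(N^{-1}).
\]
This field has zero divergence and zero mean. Let $J'=J+w$, and in the box $\alpha$ define
\[
Y=\e^2(v_\alpha\otimes w+w\otimes v_\alpha)+\tfrac12\lambda_\alpha\chi_\alpha^2\cos(2N\theta_\alpha)\,e_\alpha\otimes e_\alpha .
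\]
Then
\[
\e^2\,\frac{J'\otimes J'-J\otimes J}\rho=Y+M+Z,
\]
where $\|Z\|_{L^\infty}$ is arbitrarily small if we take $\sigma$ small and then $N$ large. Consider the field $F_N=\e^2\del_tw+w+\dv Y$, which has zero mean. In the box $\alpha$,
\[
F_N=\e^2(\del_t+v_\alpha\cdot\nabla)w+w+\tfrac12\lambda_\alpha\cos(2N\theta_\alpha)\,\del_{e_\alpha}(\chi_\alpha^2)\,e_\alpha .
\]
Because $(\del_t+v_\alpha\cdot\nabla)\theta_\alpha=0$, this is $O_\sigma(N^{-1})$ plus a sum of fixed smooth fields multiplied by $\cos N\theta_\alpha$ or $\cos2N\theta_\alpha$. By the Riemann--Lebesgue lemma, $\cR F_N\to0$ uniformly as $N\to\infty$. Likewise $\int\tr Y\,dx\to0$ uniformly in $t$. Put
\[
K'=K-M-Z-\cR F_N-\Big(\frac1d\int\tr Y\,dx\Big)\I .
\]
Then $(J',K')$ satisfies \eqref{eq:relaxed} and leaves the right hand side of \eqref{eq:kin} unchanged. Recall that $K\ge c\I$ for some $c>0$. For $\sigma$ small and $N$ large, \eqref{eq:M} shows that $K'>0$ and that the first inequality in \eqref{eq:step} holds. The second follows from the formula for $w$ and $\lambda_\alpha\le\tr K+o(1)$.
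\end{proof}

\subsection{Convergence to a subsolution in the large friction limit}
We can now prove the main result.

\begin{theorem}\label{th:flex}
Let $d\in\{2,3\}$, $\beta\ge\frac12$, and assume \eqref{H}. Let $(\rho,D)$ be a subsolution on $[0,T]$ with flux $J$. For every sufficiently small $\e>0$ there is a conservative weak solution $(\rho_\e,J_\e)$ on $[0,T]$, with $\rho_\e$ smooth, $0<\rho_\e\le\max\rho+1$ and $J_\e\in C([0,T];L^2)$, such that for all $t\in[0,T]$
\begin{equation}\label{eq:main}
\|\rho_\e-\rho\|_{L^4}+\Big|\cE(\rho_\e)-\cE(\rho)-\int D\,dx\Big|\le C\e^4,\qquad\int\frac{|J_\e|^2}{\rho_\e}\,dx\le C .
\end{equation}
The constant $C$ is independent of $\e$, and $J_\e\rightharpoonup J$ in $L^2((0,T)\times\T^d)$.
\end{theorem}

\begin{proof}
We first correct for inertia. Since $J$ has zero mean, the Helmholtz decomposition gives smooth $J_1,D_1$ of zero mean with
\[
J_1+\Gamma\nabla D_1=-\del_tJ-\dv\frac{J\otimes J}\rho,\qquad\dv J_1=0 .
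\]
Put $J^\e=J+\e^2J_1$ and $D^\e=D+\e^2D_1$. Then $D^\e>0$ for small $\e$, and uniformly
\begin{equation}\label{eq:corr}
\dv S(\rho)-\Gamma\nabla D^\e-J^\e-\e^2\Big(\del_tJ^\e+\dv\frac{J^\e\otimes J^\e}\rho\Big)=O(\e^4).
\end{equation}
Let $\trho$ be given by Proposition \ref{prop:holes} for $(\rho,D^\e)$ and $\eta=\e^4$, and set
\[
\tJ=J^\e-\nabla\Delta^{-1}\del_t(\trho-\rho).
\]
Then $\del_t\trho+\dv\tJ=0$. By \eqref{eq:h1}, $\tJ-J^\e$ and its time derivative are $O(\e^4)$ in $W^{1,4}$. For $d\le3$ multiplication is continuous from $W^{1,4}\times W^{1,1}$ to $W^{1,1}$. Using \eqref{eq:h1} again,
\begin{equation}\label{eq:conv}
\Big\|\frac{\tJ\otimes\tJ}\trho-\frac{J^\e\otimes J^\e}\rho\Big\|_{W^{1,1}}\le C\e^4 .
\end{equation}
The smooth field
\[
F=\dv S(\trho)-\tJ-\e^2\Big(\del_t\tJ+\dv\frac{\tJ\otimes\tJ}\trho\Big)
\]
has zero mean. By \eqref{eq:h3}, \eqref{eq:corr}, \eqref{eq:conv} and Lemma \ref{lem:bracket}(a), it satisfies $[F(t)]\le C\e^4$. Lemma \ref{lem:positive} provides a continuous $K_0>0$ with $\dv K_0=F$ and $\int\tr K_0\le C\e^4$.

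Next we select the kinetic energy. Let $H(t)=\cE(\rho)+\int D$. Since $\int D_1=0$, \eqref{eq:h2} gives $\cE(\trho)=H+O(\e^4)$. Let $y$ solve
\begin{equation}\label{eq:ode}
y'=-\frac2{\e^2}\big(y-\cE(\trho)\big),\qquad y(0)=H(0)-\frac{\e^2}2H'(0).
\end{equation}
The function $z=y-H+\frac{\e^2}2H'$ satisfies $z'=-2\e^{-2}z+O(\e^2)$ and $z(0)=0$, so $z=O(\e^4)$. Hence
\[
k:=y-\cE(\trho)=-\frac{\e^2}2H'+O(\e^4).
\]
By the strict inequality \eqref{eq:subenergy} and by \eqref{eq:conv}, for small $\e$,
\[
\kappa(t):=2k-\int\Big(\e^2\frac{|\tJ|^2}\trho+\tr K_0\Big)dx=-\e^2\Big(H'+\int\frac{|J|^2}\rho\,dx\Big)+O(\e^4)>0 .
\]

Apply Lemma \ref{lem:ci} to $\trho$, $\tJ$ and $K=K_0+\frac{\kappa}d\I$. We obtain a weak solution $(\rho_\e,J_\e)$ with $\rho_\e=\trho$ and kinetic energy exactly $k(t)$. Thus $\cH_\e=y$, and \eqref{eq:ode} reads $\cH_\e'=-\int|J_\e|^2/\rho_\e$. The solution is therefore conservative, and \eqref{eq:main} holds.

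Finally, $J_\e$ is bounded in $L^2$. Subtracting \eqref{eq:relaxed} from \eqref{EK}, we see that $(1+\e^2\del_t)(J_\e-\tJ)$ is the divergence of a tensor of size $O(\e^2)$ in $L^1$. Hence $J_\e-\tJ\rightharpoonup0$, and $J_\e\rightharpoonup J$.
\end{proof}

\begin{corollary}\label{cor:any}
Let $d\in\{2,3\}$ and $T>0$, and let $\rho$ be any smooth positive function on $[0,T]\times\T^d$ with $\int\rho\,dx$ constant. Then $\rho$ is the limit in $C([0,T];L^4)$ of the densities of conservative weak solutions with uniformly bounded energy and with kinetic energy $O(\e^2)$.
\end{corollary}

\begin{proof}
Put
\[
D=\Gamma^{-1}\Delta^{-1}\big(\del_t\rho+\dv\dv S(\rho)\big)+A(1+T-t).
\]
The flux \eqref{eq:subflux} satisfies the continuity equation and does not depend on $A$. For large $A$ we have $D>0$ and \eqref{eq:subenergy} holds. Apply Theorem \ref{th:flex}.
\end{proof}

\begin{remark}\label{rem:lift}
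The limit may thus be an arbitrary frozen density, or a smooth positive solution of \eqref{eq:gf} run backward in time. A solution of \eqref{EK} on $\T^2$, extended independently of the other variables and with zero flux in those directions, is a solution on $\T^d$. So convergence to \eqref{eq:gf} fails in every dimension $d\ge2$. This also shows that the H\"older bound in Theorem \ref{th:1d} cannot be replaced by a bound in $L^\infty$.
\end{remark}

\section{Failure of the Cahn--Hilliard limit for well-prepared data}\label{sec:wp}

In Corollary \ref{cor:any} the defect is present from the start. We now show that it can be created by the evolution. In this section $\beta=1$, and in addition to \eqref{H} we assume that
\begin{equation}\label{H1}\tag{H$_1$}
h\in C^1([0,\infty)),\qquad p'\text{ is bounded near }\rho=0 .
\end{equation}
This includes the laws $p=\rho^\gamma$, $\gamma>1$, the double well $h=\rho^2(1-\rho)^2$, and $h=0$.

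We work on $\T^2$, where $\Gamma=2$, with functions of $x=x_1$ only. For these, $\dv S=(\del_xS_{11},0)$, and we write
\[
S(\rho)=S_{11}=\rho\rho_{xx}-\tfrac12\rho_x^2-p(\rho).
\]

\subsection{Preliminaries}
The initial density will be a steady state that touches the vacuum at an angle.

\begin{lemma}\label{lem:steady}
There are $L>0$ with $1/L\in\mathbb N$ and an even $L$-periodic function $\rho_0\in C^2([0,L])$, smooth on $(0,L)$, such that
\[
\rho_0(0)=0,\qquad\rho_0'(0+)=1,\qquad\rho_0\ge c|x|\ \text{ for }|x|\le L/2,\qquad S(\rho_0)=-\tfrac12 .
\]
\end{lemma}

\begin{proof}
For $\mu>1+\max_{[0,1]}|h'|$, the function $1+2h(s)-2\mu s$ decreases on $[0,1]$ and has a simple zero $s_\mu$ there. The length
\[
L(\mu)=2\int_0^{s_\mu}\big(1+2h(s)-2\mu s\big)^{-1/2}ds
\]
is continuous in $\mu$ and tends to zero as $\mu\to\infty$. Choose $\mu$ with $1/L(\mu)\in\mathbb N$. Let $\rho_0$ increase from $0$ to $s_\mu$ on $[0,L/2]$ according to $(\rho_0')^2=1+2h(\rho_0)-2\mu\rho_0$, and extend it evenly and periodically. Then $\rho_0''=h'(\rho_0)-\mu<0$ on $(0,L)$, which gives the lower bound and $S(\rho_0)=-\frac12$ there. The atoms of $\rho_0''$ lie where $\rho_0=0$ and do not contribute to $S(\rho_0)$.
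\end{proof}

We shall lift the corner of $\rho_0$ by a boundary layer with the profile
\[
V(y)=(3y^2-4y-4)e^{-y},\qquad y\ge0 .
\]
Direct computation gives
\begin{equation}\label{eq:V}
V'(0)=0,\qquad V''=(3y^2-16y+10)e^{-y},\qquad\int_0^\infty V\,dy=-2,
\end{equation}
and, for a parameter $\theta$,
\[
\Theta:=yV''''-V'''+\tfrac{11}2(V-\theta yV')=\tfrac12\Big(6y^3-17y^2+8y+8+11\theta(3y^3-10y^2)\Big)e^{-y}.
\]
Since
\[
6y^3-17y^2+8y+8=\big(y-\tfrac{13}8\big)^2\big(6y+\tfrac52\big)+\tfrac9{32}y+\tfrac{179}{128},
\]
we can fix an integer $m\ge2$ so large that, for $\theta=1/(m+2)$,
\begin{equation}\label{eq:Theta}
\Theta(y)\ge c(1+y)^3e^{-y}\qquad\text{for all }y\ge0 .
\end{equation}

\subsection{A defect that grows from zero}
Let $I=[-L/2,L/2]$, and let $\zeta$ be a smooth even cutoff, supported in the interior of $I$ and equal to $1$ near $0$. For $t>0$ and $x\in I$ put
\[
\ell=\big(\tfrac{33}2\theta t\big)^{1/3},\qquad y=\frac{|x|}\ell,\qquad U=\ell^{m+2}V(y)\zeta(x),
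\]
and extend $U$ periodically. Then $\ell^2\dot\ell=\frac{11}2\theta$ and
\[
U_t=\tfrac{11}2\ell^{m-1}(V-\theta yV')\zeta .
\]
As $V'(0)=0$, the function $w=U_{xx}$ is Lipschitz in $x$. Define
\begin{equation}\label{eq:ex}
\rho=\rho_0+w,\qquad J=-U_{tx},\qquad\Pi=S(\rho)+\tfrac12+U_t+\ell^{m+1}.
\end{equation}
By construction,
\begin{equation}\label{eq:exeq}
\rho_t+J_x=0,\qquad J=\del_xS(\rho)-\del_x\Pi .
\end{equation}
The measure $\Pi/2$ plays the role of $D$.

\begin{lemma}\label{lem:layer}
There is $T_0>0$ such that the following hold for $0<t\le T_0$.
\begin{itemize}
\item[(a)] $\rho>0$ and $\rho\ge c|x|$ on $I$.
\item[(b)] On $I$, $\Pi=2\rho(t,0)\rho_x(t,0+)\,\delta_0+\Pi_r$, where $\rho_x(t,0+)>0$ and $\Pi_r\ge\frac12\ell^{m+1}$.
\item[(c)] The function $H(t)=\int_I\big(h(\rho)+\frac12\rho_x^2\big)+\frac12\int_I\Pi$ satisfies $H'+\int_IJ^2/\rho<0$.
\end{itemize}
Moreover, $\rho(t)\to\rho_0$ in $H^1$ and $\int_I\Pi(t)\to0$ as $t\to0$.
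\end{lemma}

\begin{proof}
For $x\ne0$ and $i\le2$,
\begin{equation}\label{eq:w}
|\del_x^iw|\le C\ell^{m-i}(1+y)^2e^{-y},\qquad|\del_\ell\del_x^iw|\le C\ell^{m-i-1}(1+y)^3e^{-y}.
\end{equation}
For $y\le\frac12$ and small $t$ we have $w=\ell^mV''(y)>0$ by \eqref{eq:V}. For $y\ge\frac12$ we have $|w|\le C\ell^{m-1}|x|$. This proves (a). Also $\rho_x(t,0+)=1+O(\ell^{m-1})$, and the jump of $\rho_x$ gives the atom in (b).

For $x>0$, Lemma \ref{lem:steady} yields
\[
\Pi_r=\rho_0w_{xx}-\rho_0'w_x+U_t+\ell^{m+1}+w\rho_0''+ww_{xx}-\tfrac12w_x^2-\big(p(\rho)-p(\rho_0)\big).
\]
If $y\ge\ell^{-1/2}$, every term other than $\ell^{m+1}$ is $o(\ell^{m+1})$ by exponential decay. If $y\le\ell^{-1/2}$, then $\zeta=1$ for small $t$. Using $\rho_0=x+O(x^2)$, $\rho_0'=1+O(x)$, \eqref{H1} and \eqref{eq:w}, we find
\[
\Pi_r=\ell^{m-1}\Theta(y)+\ell^{m+1}+O\big(\ell^m(1+y)^4e^{-y}\big).
\]
In this range $\ell(1+y)\to0$, so by \eqref{eq:Theta} the first term dominates the error. This proves (b), since $\Pi_r$ is even.

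Integration by parts gives $\int_IS(\rho)=-\int_I\big(\frac32\rho_x^2+p(\rho)\big)$. By \eqref{eq:w}, $\rho(t)\to\rho_0$ in $H^1$, and hence $\int_I\Pi\to\int_I(S(\rho_0)+\frac12)=0$. The same identity gives
\begin{equation}\label{eq:Hex}
H=\int_I\Big(-\tfrac14\rho_x^2+h(\rho)-\tfrac12p(\rho)+\tfrac12U_t\Big)dx+\frac L4+\frac L2\ell^{m+1}.
\end{equation}
We differentiate with respect to $\ell$. On $I$, $\rho_0''$ is the sum of $2\delta_0$ and a bounded function, and $w(t,0)=10\ell^m$. Therefore, by \eqref{eq:w},
\[
\frac d{d\ell}\Big(-\frac14\int_I\rho_x^2\Big)=-\frac12\int_I(\rho_0'+w_x)\,\del_\ell w_x=10m\ell^{m-1}+O(\ell^m).
\]
The terms containing $h$ and $p$ contribute $O(\ell^m)$. By \eqref{eq:V},
\[
\frac12\int_IU_t=-11(1+\theta)\ell^m
\]
up to an error that is exponentially small together with its derivative. Altogether
\[
\frac{dH}{d\ell}=-(1+11\theta)\,m\,\ell^{m-1}+O(\ell^m),
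\]
so that $H'\le-c\ell^{m-3}$ for small $t$. On the other hand, $V'(0)=0$ implies $|J|\le C\ell^{m-2}y(1+y)^2e^{-y}$. By (a),
\[
\int_I\frac{J^2}\rho\,dx\le C\ell^{2m-4}=o(\ell^{m-3}).
\]
This proves (c).
\end{proof}

\subsection{The large friction limit}
It remains to smooth the corner and to apply Theorem \ref{th:flex}.

\begin{theorem}\label{th:wp}
Let $d\ge2$, $\beta=1$, and assume \eqref{H} and \eqref{H1}. There are $T>0$, a Lipschitz density $\rho_0\ge0$ on $\T^d$ and, for all small $\e$, conservative weak solutions $(\rho_\e,J_\e)$ on $[0,T]$ with smooth, positive and uniformly bounded densities, such that the following hold as $\e\to0$.
\begin{itemize}
\item[(i)] The data are well prepared: $\rho_\e(0)\to\rho_0$ strongly in $H^1$ and $\cH_\e(0)\to\cE(\rho_0)$.
\item[(ii)] $\rho_\e\to\rho$ in $C([0,T];L^4)$, where $\rho$ is continuous, Lipschitz in space, and positive for $t>0$.
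\item[(iii)] $\rho$ does not satisfy the Cahn--Hilliard equation $\del_t\rho+\dv\dv S(\rho)=0$ in the sense of distributions on $(0,T)\times\T^d$.
\end{itemize}
\end{theorem}

\begin{proof}
By Remark \ref{rem:lift} we may take $d=2$. Let $\rho,J,\Pi$ be as in \eqref{eq:ex}, and let $T=T_0/2$. By \eqref{eq:exeq},
\[
\del_t\rho+\del_x^2S(\rho)=\del_x^2\Pi .
\]
The right hand side is not zero, because $\Pi(t)$ has atoms in $x$ for every $t\in(0,T)$. So $\rho$ has the properties stated in (ii) and (iii).

Fix $\tau\in(0,T)$. Let $\rho^\sigma,U^\sigma,J^\sigma$ be the convolutions of $\rho,U,J$ in $x$ with a nonnegative mollifier of width $\sigma$, and put
\[
\Pi^\sigma=S(\rho^\sigma)+\tfrac12+U^\sigma_t+\ell^{m+1}.
\]
These functions are smooth for $t\in[\tau,T_0]$ and satisfy \eqref{eq:exeq}. We claim that $(\rho^\sigma,\Pi^\sigma/2)$ is a subsolution on $[\tau,T_0]$ for small $\sigma$.

The measure $\rho_{xx}$ is the sum of positive atoms and a continuous function $g$. As $\rho$ is even, $\rho_x^2$ is continuous too. Hence $\rho^\sigma_{xx}\ge g-o(1)$ and, by Jensen's inequality, $(\rho^\sigma_x)^2\le\rho_x^2+o(1)$, uniformly as $\sigma\to0$. It follows that $\Pi^\sigma\ge\Pi_r-o(1)>0$. Next, $\rho^\sigma\to\rho$ in $C^1([\tau,T_0];H^1)$ and $J^\sigma\to J$ uniformly. The energy of $(\rho^\sigma,\Pi^\sigma/2)$ over one period is given by \eqref{eq:Hex} with $\rho^\sigma,U^\sigma$ in place of $\rho,U$. It therefore converges to $H$ in $C^1([\tau,T_0])$, and $\int_I\Pi^\sigma\to\int_I\Pi$. Now \eqref{eq:subenergy} follows from Lemma \ref{lem:layer}(c), and the claim is proved.

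Choose $\tau_j\to0$, then $\sigma_j$ small enough, and translate time by $\tau_j$. We obtain uniformly bounded densities $\rho^j$ and subsolutions $(\rho^j,D^j)$ on $[0,T]$ such that
\[
\rho^j\to\rho\ \text{ in }C([0,T];H^1),\qquad\int D^j(0)\,dx\to0 .
\]
Apply Theorem \ref{th:flex} to $(\rho^j,D^j)$, and let $j=j(\e)\to\infty$ slowly enough. The resulting solutions satisfy $\rho_\e\to\rho$ in $C([0,T];L^4)$ and $\cE(\rho_\e(0))\to\cE(\rho_0)$, and their kinetic energies tend to zero. The densities are uniformly bounded, so $\int h(\rho_\e(0))\to\int h(\rho_0)$. Hence $\|\nabla\rho_\e(0)\|_{L^2}\to\|\nabla\rho_0\|_{L^2}$, which gives the strong convergence in (i).
\end{proof}

\begin{remark}
Theorems \ref{th:flex} and \ref{th:wp} concern the class of solutions used in \cite{LT17}, defined by the balance of total energy. The fluxes we construct are rough, and we do not claim that they satisfy a local energy inequality. Whether such an inequality, or smoothness of the flux, restores the Cahn--Hilliard limit for well-prepared data is not decided here.
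\end{remark}

\begin{thebibliography}{99}

\bibitem{AA99} G.~Alberti and L.~Ambrosio, A geometrical approach to monotone functions in $\R^n$, \emph{Math. Z.} 230 (1999), 259--316.

\bibitem{ACLS21} P.~Antonelli, G.~Cianfarani Carnevale, C.~Lattanzio and S.~Spirito, Relaxation limit from the quantum Navier--Stokes equations to the quantum drift--diffusion equation, \emph{J. Nonlinear Sci.} 31 (2021), Paper 71.

\bibitem{AMZ25} P.~Antonelli, P.~Marcati and H.~Zheng, The relaxation-time limit for weak solutions to the quantum hydrodynamics system, \emph{Arch. Ration. Mech. Anal.} (2025).

\bibitem{BF90} F.~Bernis and A.~Friedman, Higher order nonlinear degenerate parabolic equations, \emph{J. Differential Equations} 83 (1990), 179--206.

\bibitem{CW15} F.~Cavalletti and M.~Westdickenberg, The polar cone of the set of monotone maps, \emph{Proc. Amer. Math. Soc.} 143 (2015), 781--787.

\bibitem{CG25} G.~Cianfarani Carnevale and J.~Giesselmann, Extending relative entropy for Korteweg-type models with non-monotone pressure: large friction limit and weak-strong uniqueness, arXiv:2501.02915.

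\bibitem{CL20} G.~Cianfarani Carnevale and C.~Lattanzio, High friction limit for Euler--Korteweg and Navier--Stokes--Korteweg models via relative entropy approach, \emph{J. Differential Equations} 269 (2020), 10495--10526.

\bibitem{CM97} D.~Cioranescu and F.~Murat, A strange term coming from nowhere, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, Boston, 1997, 45--93.

\bibitem{DLS10} C.~De Lellis and L.~Sz\'ekelyhidi Jr., On admissibility criteria for weak solutions of the Euler equations, \emph{Arch. Ration. Mech. Anal.} 195 (2010), 225--260.

\bibitem{DFM15} D.~Donatelli, E.~Feireisl and P.~Marcati, Well/ill posedness for the Euler--Korteweg--Poisson system and related problems, \emph{Comm. Partial Differential Equations} 40 (2015), 1314--1335.

\bibitem{EGSS} C.~Elbar, P.~Gwiazda, J.~Skrzeczkowski and A.~\'Swierczewska-Gwiazda, From nonlocal Euler--Korteweg to local Cahn--Hilliard via the high-friction limit, arXiv:2305.01348.

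\bibitem{GGSW} D.~Gallenm\"uller, P.~Gwiazda, A.~\'Swierczewska-Gwiazda and J.~Wo\'znicki, Cahn--Hillard and Keller--Segel systems as high-friction limits of Euler--Korteweg and Euler--Poisson equations, arXiv:2304.04050.

\bibitem{GLT17} J.~Giesselmann, C.~Lattanzio and A.~E.~Tzavaras, Relative energy for the Korteweg theory and related Hamiltonian flows in gas dynamics, \emph{Arch. Ration. Mech. Anal.} 223 (2017), 1427--1484.

\bibitem{GT17} J.~Giesselmann and A.~E.~Tzavaras, Stability properties of the Euler--Korteweg system with nonmonotone pressures, \emph{Appl. Anal.} 96 (2017), 1528--1546.

\bibitem{JKO98} R.~Jordan, D.~Kinderlehrer and F.~Otto, The variational formulation of the Fokker--Planck equation, \emph{SIAM J. Math. Anal.} 29 (1998), 1--17.

\bibitem{LT17} C.~Lattanzio and A.~E.~Tzavaras, From gas dynamics with large friction to gradient flows describing diffusion theories, \emph{Comm. Partial Differential Equations} 42 (2017), 261--290; arXiv:1601.05966.

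\bibitem{Lio98} P.-L.~Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}, Oxford University Press, 1998.

\bibitem{Ott01} F.~Otto, The geometry of dissipative evolution equations: the porous medium equation, \emph{Comm. Partial Differential Equations} 26 (2001), 101--174.

\bibitem{SW12} L.~Sz\'ekelyhidi Jr. and E.~Wiedemann, Young measures generated by ideal incompressible fluid flows, \emph{Arch. Ration. Mech. Anal.} 206 (2012), 333--366.

\bibitem{Zhe26} H.~Zheng, Large-norm solutions and the relaxation-time limit for quantum hydrodynamics on the two-dimensional torus, arXiv:2602.21804.

\end{thebibliography}

\end{document}
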